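\documentclass[reqno]{amsart}
\usepackage{fullpage,amssymb,mathrsfs,hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mbq}{\mathbf{q}}
\newcommand{\msA}{\mathscr{A}}
\newcommand{\msB}{\mathscr{B}}
\newcommand{\msF}{\mathscr{F}}
\newcommand{\msM}{\mathscr{M}}
\newcommand{\msR}{\mathscr{R}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\Hsp}{\mathcal{H}}
\newcommand{\Uq}{U_q(\mathfrak{gl}_N)}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Det}{\mathrm{Det}}
\newcommand{\Diag}{\mathrm{Diag}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{The field of quantum $GL(N,\C)$ via Gram--Schmidt and singular values}
\author{Claude}
\date{Autonomous unpublished manuscript}

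\begin{abstract}
We give a short proof of the theorem of De Commer and Flor\'e that the FRT-quantizations of $U(N)$, $T_+(N)$ and $GL(N,\C)$ are strongly C$^*$-faithful and of type $I$, and complete to continuous fields of Hopf C$^*$-algebras. The quantum $QR$-decomposition is deduced from the uniqueness of Gram--Schmidt orthogonalization over a C$^*$-algebra. Continuity at $q=1$ holds because the classical points which are limits of quantum states form a semigroup, which by the singular value decomposition is the whole group.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be one of the real Lie groups $GL(N,\C)$, $U(N)$ or $T_+(N)$, where $T_+(N)$ is the group of upper triangular matrices with strictly positive diagonal. The regular functions on $G$ have a standard deformation as a Hopf $*$-algebra \cite{FRT89,DSWZ92}. De Commer and Flor\'e \cite{DCF18} attached to this deformation a C$^*$-algebra of `functions vanishing at infinity'. They proved that it is a continuous field of type $I$ Hopf C$^*$-algebras over $(0,\infty)$, with fiber $C_0(G)$ at $1$, and that the bounded representations separate the elements of the algebra and of each of its specializations. Our purpose is to prove this theorem, in its full form, by simpler means.

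For compact groups, continuity goes back to \cite{Nag00} and \cite[Theorem 1.2]{NT11}. In \cite{DCF18} the compact case is derived from coamenability. For $T_+(N)$ one then averages over the adjoint coaction on the reflection equation algebra, determines the spectrum of the center with the Harish-Chandra map, and applies continuity criteria from \cite{Bla96}. The passage between the reflection equation algebra, $T_+(N)$ and $GL(N,\C)$ rests on the quantum Cayley--Hamilton identity, on results of Joseph and Letzter \cite{JL92}, and on induced representations.

We use none of these tools. Two observations take their place. First, in a bounded representation the generating matrix $X$ is an invertible matrix over a C$^*$-algebra, and so it has an ordinary decomposition $X=UT$. As the $R$-matrix is triangular, the uniqueness of this decomposition forces the entries of $U$ to commute with those of $T$, and the Hecke relation then shows that $U$ and $T$ satisfy the FRT-relations. Second, the points of $GL(N,\C)$ which are limits of vector states as $q\to1$ are closed under multiplication. It therefore suffices to obtain scalars, diagonal unitaries, plane rotations and the matrices $\Diag(1,\ldots,1,s)$ as limits, and this is done with explicit vectors. No classification of representations is needed at $q=1$.

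The results which we quote are listed in Section \ref{SecKnown}. They are PBW-theorems and the representation theory of $\Uq$ and of quantum $U(N)$ at a fixed $q\neq 1$. This material is also the starting point of \cite{DCF18}, except that we take from \cite{Soi90,Koe91} the form of the irreducible representations as well as the type $I$ property.

Several ingredients are due to others. From \cite{DCF18} we keep the framework, the quantum trace as a control, the argument for the density conditions, and the plan of splitting $GL(N,\C)$ into its two factors. The Iwasawa decomposition of quantum $SL(2,\C)$ was found by direct computation by Podle\'s and Woronowicz \cite{PW90}, and an algebraic version in higher rank is in \cite{JS93}. Extremal weight vectors are a traditional tool for classical limits \cite{Sim80,Lan98}, and a reduction to $SU(2)$ as $q\to 1$ is used for compact groups in \cite[Section 5]{NT12}. Our proof of faithfulness is related to the known embedding of the quantum double into $U_q(\mathfrak g)\otimes U_q(\mathfrak g)$, see \cite{Kra02,VY20}.

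The paper has three sections. The \emph{first section} recalls $C_0$-hulls and proves the general facts about them which we need. The \emph{second section} introduces the three quantum groups and establishes the $QR$-decomposition. The \emph{third section} states and proves the main theorem.

\emph{Conventions}: We put $\N=\{0,1,\ldots\}$ and $\Theta=(0,\infty)$. For $X\in M_N(\C)\otimes\msA$ we write $X_1,X_2\in M_N(\C)\otimes M_N(\C)\otimes \msA$ for the copies of $X$ in the first and second matrix leg, and $\Sigma$ for the flip of these legs. The norm closure of the range of a representation $\pi$ is denoted $C^*(\pi)$.

\section{$C_0$-hulls and Hopf $\msR$-algebras}

The notions in this section come from \cite[Sections 1 and 2]{DCF18}. Let $k\subseteq\C(\mbq)$ be the $*$-algebra generated by $\mbq=\mbq^*$, by $\mbq^{-1}$, and by the inverses of the elements $[n]=(\mbq^n-\mbq^{-n})/(\mbq-\mbq^{-1})$ for $n\geq1$. Together with the condition $\mbq\geq0$ it is denoted $\msR$.

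Let $\msA$ be a unital $*$-algebra over $k$ in which certain selfadjoint elements, among them $\mbq$, are \emph{declared positive}. By a \emph{representation} we always mean a unital $*$-homomorphism $\pi:\msA\to B(\Hsp_\pi)$ which sends these elements to positive operators. Let $P$ be the set of irreducible representations up to equivalence. It is the disjoint union over $q\in\Theta$ of the sets $P_q$ of irreducible representations of $\msA_q=\msA/(\mbq-q)\msA$. We call a family of representations \emph{bounded} if every $a\in\msA$ has uniformly bounded norm on it.

\begin{Def}
A \emph{central control} is a central element $c\in\msA$, positive in all representations, such that each set $P_{\leq M}=\{\pi\in P\mid\pi(c)\leq M\}$ is bounded. If one exists, $\msA$ is called an \emph{$\msR$-algebra}.

In this case, $A_b$ is the C$^*$-algebra of uniformly bounded families $x=(\pi(x))_{\pi\in P}\in\prod_\pi B(\Hsp_\pi)$ which are uniform limits of elements of $\msA$ on each bounded subset of $P$. Those vanishing outside a bounded subset form an ideal $A_c$, whose closure $A_0$ is the \emph{$C_0$-hull} of $\msA$.
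\end{Def}

Fix a central control $c$, and let $\pi$ be any representation. The irreducible representations of $C^*(\pi)$ give elements of $P_{\leq M}$ for $M=\|\pi(c)\|$. (Thus the $P_{\leq M}$ form a C$^*$-filtration in the sense of \cite{DCF18}, and our definition agrees with the one given there.) Hence $\|\pi(a)\|\leq\sup_{\pi'\in P_{\leq M}}\|\pi'(a)\|$, and $\pi$ extends to $A_b$ by continuity. It also follows that a family of representations is bounded once $c$ is bounded on it, and that on such a family each $x\in A_b$ is a uniform limit of elements of $\msA$. Finally,
\begin{equation}\label{EqFib}
\|\pi(x)\|\leq \|x\|_q:=\sup_{\pi'\in P_q}\|\pi'(x)\|\qquad\textrm{for each representation $\pi$ of $\msA_q$.}
\end{equation}

By the Weierstrass theorem, $f(c)\in A_c$ for $f\in C_c(\R)$, and $g(\mbq)\in A_b$ for $g\in C_0(\Theta)$. The latter elements make $A_0$ a $C_0(\Theta)$-algebra. We write $\msB=\msA\otimes_k\msA$, with the positivity conditions imposed in both legs. It has the central control $c'+c''$, where $c'=c\otimes1$ and $c''=1\otimes c$.

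\begin{Lem}\label{LemHull}
Let $\msA$ be an $\msR$-algebra.
\begin{enumerate}
\item For $e\in A_c$, the space $\msA e$ is dense in $A_be$. The elements $f(c)a$ with $f\in C_c(\R)$, $a\in\msA$ are dense in $A_0$.
\item A non-zero $*$-representation $\theta$ of $A_0$ in which all $f(c)$ are scalar comes from a representation $\pi$ of $\msA$, and $\theta(A_0)=C^*(\pi)$.
\item The hull $B_0$ of $\msB$ is the maximal balanced tensor product $A_0\otimes_{C_0(\Theta)}A_0$.
\item For $x\in A_0$, the function $q\mapsto\|x\|_q$ is upper semicontinuous. Its value at $q$ is the norm of $x$ in the fiber of $A_0$ at $q$, and this fiber is the hull of $\msA_q$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) The first claim holds because $e$ vanishes outside a bounded set. The second follows, as each $x\in A_c$ equals $xf(c)$ for some $f$.

(2) The character $f\mapsto\theta(f(c))$ is evaluation at some $s\in\R$. Take $f\geq0$ with $f(s)=1$. Then $\pi(a)=\theta(f(c)a)$ is a representation with $\pi(c)=s$, and its extension agrees with $\theta$ on the dense set in (1).

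(3) The two legs of $\msB$ give a $*$-homomorphism $A_0\otimes_{C_0(\Theta)}A_0\to B_0$. It is surjective by (1), applied to $\msB$ and $e=f(c')f(c'')$. By (2), an irreducible representation of the domain comes from two commuting representations of $\msA$ with the same value of $\mbq$, hence from a representation of $\msB$. So the map is injective.

(4) We may assume that $x$ vanishes outside $P_{\leq M}$. Let $q_n\to q$ and $\pi_n\in P_{q_n}\cap P_{\leq M}$. The $\pi_n$ define a representation $\pi$ of $\msA_q$ in the C$^*$-algebra of bounded sequences in $\prod_nB(\Hsp_{\pi_n})$ modulo null sequences. By \eqref{EqFib}, $\limsup\|\pi_n(x)\|=\|\pi(x)\|\leq\|x\|_q$. This is upper semicontinuity. It implies $\|x\|_q=\inf\{\|g(\mbq)x\|\mid g(q)=1\}$, which is the norm in the fiber. The last claim now follows from (1).
\end{proof}

\begin{Def}
An $\msR$-algebra $\msA$ is called
\begin{itemize}
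\item \emph{strongly C$^*$-faithful} if the elements of $\msA$, and of each $\msA_q$, are separated by representations,
\item of \emph{type $I$} if $C^*(\pi)$ contains a non-zero compact operator for each $\pi\in P$,
\item \emph{continuous} if $q\mapsto\|x\|_q$ is continuous for each $x\in A_0$,
\item a \emph{Hopf $\msR$-algebra} if it is a Hopf $*$-algebra over $k$ such that representations pull back to representations under $\Delta:\msA\to\msB$ and $\varepsilon:\msA\to\msR$, and such that $\varepsilon$ is \emph{proper}, that is, $\varepsilon(c)$ is a proper function on $\Theta$.
\end{itemize}
\end{Def}

Let $\msA$ be a type $I$ Hopf $\msR$-algebra. By Lemma \ref{LemHull}(2), $A_0$ is a type $I$ C$^*$-algebra. The formula $\pi(\Delta(x))=(\pi\circ\Delta)(x)$ defines a $C_0(\Theta)$-linear $*$-homomorphism $\Delta:A_0\to B_b\subseteq M(B_0)$. It is non-degenerate, since $\Delta(f(c))$ fixes a given element of $B_c$ when $f=1$ on a large interval. It is coassociative, since the irreducible representations of the triple tensor product come from $\msA\otimes_k\msA\otimes_k\msA$, as in the proof of Lemma \ref{LemHull}(3). One calls $(A_0,\Delta)$ a \emph{field of Hopf C$^*$-algebras} if $(A_0\otimes1)\Delta(A_0)$ and $\Delta(A_0)(1\otimes A_0)$ span dense subspaces of $B_0$.

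\begin{Prop}\label{PropDens}
Let $\msA$ be a type $I$ Hopf $\msR$-algebra. Assume that for each $M$ there is $\kappa>0$ such that, in every irreducible representation of $\msB$,
\begin{equation}\label{EqProper}
c'\leq M\ \Rightarrow\ c''\leq\kappa\Delta(c),\qquad\qquad c''\leq M\ \Rightarrow\ c'\leq\kappa\Delta(c).
\end{equation}
Then $(A_0,\Delta)$ is a field of Hopf C$^*$-algebras.
\end{Prop}
\begin{proof}
Let $f,g\in C_c(\R)$ be supported in $[-M,M]$, and put $e=f(c')\Delta(g(c))$. Then $e$ vanishes where $c'>M$ or $c''>\kappa M$, so $e\in B_c$. For $a,b\in\msA$ we have
\[
(f(c)a\otimes1)\Delta(g(c)b)=(a\otimes1)\Delta(b)e\in B_c.
\]
The elements $(a\otimes1)\Delta(b)$ span $\msB$, as in any Hopf algebra. By Lemma \ref{LemHull}(1), the closed span of $(A_0\otimes1)\Delta(A_0)$ lies in $B_0$ and contains $B_be$. Any $x\in B_c$ satisfies $x=xe$ when $f=g=1$ on a large interval, so this closed span is $B_0$. The other condition is symmetric.
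\end{proof}

\section{The Hopf $*$-algebras of quantum $U(N)$, $T_+(N)$ and $GL(N,\C)$}

\subsection{Definition of the algebras}

We recall the construction of \cite{FRT89,DSWZ92}, see also \cite[Section 10.2]{KS97}, in the conventions of \cite{DCF18}. Put $h=\mbq^{-1}-\mbq$ and
\[
R=\sum_{i,j}\mbq^{-\delta_{ij}}e_{ii}\otimes e_{jj}+h\sum_{i<j}e_{ij}\otimes e_{ji}.
\]
This matrix satisfies the Yang--Baxter equation, and $R^{-1}$ arises from it by $\mbq\mapsto\mbq^{-1}$. One reads off that
\begin{equation}\label{EqHecke}
R^*=\Sigma R\Sigma,\qquad R-(R^*)^{-1}=h\Sigma.
\end{equation}
With respect to its first leg, $R=\sum e_{ij}\otimes R_{ij}$ is upper triangular, with $R_{ii}=1+(\mbq^{-1}-1)e_{ii}$ and $R_{ij}=he_{ji}$ for $i<j$.

Let $\msM=\mcO_\mbq(M_N(\C))$ be the $k$-bialgebra generated by the entries of a matrix $X$ with $RX_1X_2=X_2X_1R$ and $\Delta(X_{ij})=\sum_lX_{il}\otimes X_{lj}$. It contains the grouplike element $\Det(X)=\sum_{s\in S_N}(-\mbq)^{l(s)}X_{1s(1)}\cdots X_{Ns(N)}$.

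\begin{Def}
The Hopf $*$-algebra $\msA^{GL}=\mcO^\R_\mbq(GL(N,\C))$ is generated by two copies of $\msM$, with relations
\begin{equation}\label{EqFRT}
RX_1X_2=X_2X_1R,\qquad RX_1Y_2=Y_2X_1R,\qquad RY_1Y_2=Y_2Y_1R,
\end{equation}
and by the inverses of the central elements $\Det(X)$ and $\Det(Y)$. Its involution is given by $X^*=Y^{-1}$.

The Hopf $*$-algebra $\msA^U=\mcO_\mbq(U(N))$ is the quotient by $X=Y$.

The Hopf $*$-algebra $\msA^T=\mcO_\mbq(T_+(N))$ is the quotient in which $X$ is upper triangular, $Y$ is lower triangular, and $X_{ii}=X_{ii}^*=Y_{ii}^{-1}$.

In all three cases $\mbq$ is declared positive, and in $\msA^T$ so are the $X_{ii}$.
\end{Def}

The entries of $X^{-1}$ are polynomials in the $X_{ij}$ and $\Det(X)^{-1}$, and $\Det(X)^*=\Det(Y)^{-1}$. So each of the three is generated as a $*$-algebra by $k$, the $X_{ij}$ and $\Det(X)^{-1}$. When $Y=(X^*)^{-1}$, the third relation in \eqref{EqFRT} follows from the first by taking adjoints and inverses. A representation of $\msA_q^{GL}$ is therefore the same as an invertible operator matrix $X$ which, with $Y=(X^*)^{-1}$, satisfies the first two relations and has $\Det(X)$ and $\Det(Y)$ invertible.

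At $q=1$ we have $R=1$. The algebras are then commutative, and their irreducible representations are the evaluations $x\mapsto x(g)$ at the points $g$ of $G=GL(N,\C)$, $U(N)$ and $T_+(N)$ respectively.

\subsection{Elementary representations and known results}\label{SecKnown}

We write $\pi*\pi'=(\pi\otimes\pi')\Delta$ for the \emph{product} of two representations at the same value $q$. The following representations of $\msA_q^{GL}$ will be called \emph{elementary}.
\begin{itemize}
\item The characters $\chi_g(X)=g$, with $g$ a diagonal unitary matrix or a positive scalar. They are representations of $\msA_q^U$ and of $\msA_q^T$ respectively.
\item The representation $\rho(X_{ij})=R_{ij}$ of $\msA_q^T$ on $\C^N$.
\item For $q\neq1$ and $1\leq i<N$, the following representation $\sigma_i$ of $\msA_q^U$ on $\ell^2(\N)$. Put $p=\min(q,q^{-1})$, $\alpha e_m=(1-p^{2m})^{1/2}e_{m-1}$ and $\gamma e_m=p^me_m$. Then $\sigma_i(X)$ is the identity matrix, except that its block in the rows and columns $i,i+1$ is
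\[
\begin{pmatrix}\alpha&-p\gamma\\ \gamma&\alpha^*\end{pmatrix}\ \textrm{ if }q<1,\qquad
\begin{pmatrix}\alpha^*&\gamma\\ -p\gamma&\alpha\end{pmatrix}\ \textrm{ if }q>1.
\]
\end{itemize}

We use the following known results. In (K2)--(K4), $q\in\Theta\setminus\{1\}$ is fixed.

\begin{enumerate}
\item[(K1)] The $k$-module $\msM$ is free, with the ordered monomials as a basis \cite[Chapter I.2]{BG02}. The $k$-module $\msA^T$ is free \cite[Proposition 2.1]{GM10}.

\item[(K2)] The algebra $\msA_q^T$ is $\Uq$ \cite[Theorem 8.33]{KS97}, with Chevalley generators
\[
K_i=X_{ii}^{-1},\qquad E_i=-h^{-1}X_{i+1,i+1}Y_{i+1,i},\qquad F_i=h^{-1}X_{i,i+1}X_{i+1,i+1}^{-1}
\]
and triangular decomposition $U^-U^0U^+$. We have $K_iE_jK_i^{-1}=q^{\delta_{ij}-\delta_{i,j+1}}E_j$ and $F_i^*=q\hat K_i^{-1}E_i$, where $\hat K_i=K_iK_{i+1}^{-1}$. The $X_{ij}$ with $i<j$ lower weights, and $\rho$ is the vector representation.

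The finite dimensional simple modules on which the $K_i$ have positive spectrum are the highest weight modules $V_\lambda$ with $\lambda\in\R^N$ and $\lambda_i-\lambda_{i+1}\in\N$. They have the classical characters. In particular, the simple summands of $\rho^{*m}$ are the $V_\lambda$ with $\lambda$ a partition of $m$. The $V_\lambda$ separate the elements of $\Uq$. See \cite[Chapter 7]{KS97}.\footnote{The separation property is usually stated for $U_q(\mathfrak{sl}_N)$ \cite[Theorem 7.13]{KS97}. To extend it, write an element of $\Uq$ as $\sum_nK_1^na_n$ with $a_n\in U_q(\mathfrak{sl}_N)$, and note that taking the product with $\chi_t$, $t>0$, multiplies the $n$-th term by $t^{-n}$.}

\item[(K3)] There is a homomorphism from $\Uq$ to the convolution algebra of linear functionals on $\msA_q^U$ such that $x(X_{ij})=\rho(x)_{ij}$ and $x(ab)=\hat\Delta(x)(a\otimes b)$, where
\[
\hat\Delta(K_i)=K_i\otimes K_i,\quad\hat\Delta(E_i)=E_i\otimes1+\hat K_i\otimes E_i,\quad\hat\Delta(F_i)=F_i\otimes\hat K_i^{-1}+1\otimes F_i.
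\]
These functionals separate the elements of $\msM_q$ \cite[Chapters 9 and 11]{KS97}.\footnote{That this holds for every positive $q\neq1$ can be seen from (K1) and (K2). The degree $m$ part of $\msM_q$ maps onto the span of the matrix coefficients of the $V_\lambda$ with $\lambda$ a partition of $m$, and by the Cauchy identity both spaces have the dimension of $S^m(\C^N\otimes\C^N)$.}

\item[(K4)] The representations of $\msA_q^U$ separate its elements. Each irreducible representation $\pi$ of $\msA_q^U$ is equivalent to a product of representations $\sigma_i$ and $\chi_g$ with $g$ unitary, and $C^*(\pi)$ contains a non-zero compact operator \cite{Soi90,Koe91}, see also \cite[Section 2]{NT12}.\footnote{One passes from $SU(N)$ to $U(N)$ by multiplying $\pi(X)$ with a scalar of modulus one, and from $q<1$ to $q>1$ by the isomorphism $\msA^U_q\cong\msA^U_{1/q}$, $X_{ij}\mapsto X_{N+1-i,N+1-j}$.}
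\end{enumerate}

\subsection{Quantum trace}

The first two relations in \eqref{EqFRT} say that $X_2$ and $Y_2$ both conjugate $X_1R$ into $RX_1$. With $Z=X^*X=Y^{-1}X$, we conclude that
\begin{equation}\label{EqKey}
Z_2\textrm{ commutes with }X_1R.
\end{equation}
Put $w_i=\mbq^{2(N-i)}$ and $W=\Diag(w_1,\ldots,w_N)$. For a matrix $m$, let $\tau(m)=\sum_iw_im_{ii}$ and $\tau'(m)=\sum_iw_{N+1-i}m_{ii}$. The next lemma is well known.

\begin{Lem}\label{LemTrace}
The element $C=\tau(X^*X)$ is central in $\msA^{GL}$, and $C=\tau'(XX^*)$.
\end{Lem}
\begin{proof}
We have $\sum_l(R^{-1})_{lj}WR_{il}=\delta_{ij}W$. This is clear for $i\geq j$, and for $i<j$ the sum equals
\[
h\sum_{l=i}^{j-1}(\mbq w_{l+1}-\mbq^{-1}w_l)\,e_{ji}=0.
\]
Equivalently, $(\id\otimes\tau)(Rm_2R^{-1})=\tau(m)1$ for all $m$. Applying $\id\otimes\tau$ to $Z_2X_1=X_1RZ_2R^{-1}$ gives $CX=XC$. As $C=C^*$, it is central.

The second relation in \eqref{EqFRT} can be written as $X_1^*\hat RX_1=X_2\hat RX_2^*$, where
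\[
\hat R=\Sigma R=\sum_{i,j}\mbq^{-\delta_{ij}}e_{ji}\otimes e_{ij}+h\sum_{i<j}e_{jj}\otimes e_{ii}.
\]
The sum $\mbq^{-1}w_i+h\sum_{j>i}w_j$ telescopes to $\mbq^{-1}$, so $(\tau\otimes\id)\hat R=\mbq^{-1}=(\id\otimes\tau')\hat R$. Applying $\tau\otimes\tau'$ to the relation gives $\tau(X^*X)=\tau'(XX^*)$.
\end{proof}

\subsection{$QR$-decomposition of operator matrices}

We first recall the Gram--Schmidt process.

\begin{Lem}\label{LemGS}
Let $B$ be a unital C$^*$-algebra. Each invertible $X\in M_N(B)$ has a unique factorization $X=UT$ in $M_N(B)$ with $U$ unitary and $T$ upper triangular with positive invertible diagonal entries. The entries of $T$ lie in the unital C$^*$-algebra generated by the entries of $X^*X$.
\end{Lem}
\begin{proof}
We have to solve $T^*T=X^*X$, after which $U=XT^{-1}$. Split off the first row and column:
\[
X^*X=\begin{pmatrix}a&b\\ b^*&d\end{pmatrix},\qquad T=\begin{pmatrix}t&v\\ 0&T'\end{pmatrix}.
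\]
The equation reads $t=a^{1/2}$, $v=a^{-1/2}b$ and $T'^*T'=d-b^*a^{-1}b$. The last matrix is positive and invertible, being the inverse of a corner of $(X^*X)^{-1}$. The lemma follows by induction on $N$.
\end{proof}

In particular, the entries of $U$ and $T$ generate the same unital C$^*$-algebra as those of $X$. By uniqueness, unital $*$-homomorphisms preserve the factorization.

\begin{Prop}\label{PropQR}
Let $q\in\Theta$, let $\pi$ be a representation of $\msA_q^{GL}$, and factor $\pi(X)=UT$. Then the entries of $U$ commute with those of $T$ and $T^*$, and $X\mapsto U$ and $X\mapsto T$ define representations of $\msA_q^U$ and $\msA_q^T$.
\end{Prop}
\begin{proof}
We drop $\pi$ from the notation. Regard $X_1R$ as an $N$-by-$N$ matrix, in its first leg, over $M_N(\C)\otimes B(\Hsp_\pi)$. The matrix $T_1R$ is upper triangular, with positive invertible diagonal entries $R_{ii}\otimes T_{ii}$. Hence
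\[
X_1R=U_1\cdot T_1R
\]
is the factorization of Lemma \ref{LemGS}. By \eqref{EqKey} the entries of $X_1R$ lie in the commutant of the selfadjoint operator $Z$. So do, then, the entries $1\otimes U_{ij}$ of its unitary factor. Thus $U_{ij}$ commutes with the C$^*$-algebra generated by the entries of $Z$, which contains those of $T$.

Put $S=(T^*)^{-1}$, so that $Y=US$. The first two relations in \eqref{EqFRT} now take the form
\begin{equation}\label{EqRprime}
R':=(U_2U_1)^*R\,U_1U_2=T_2T_1R\,T_2^{-1}T_1^{-1}=S_2T_1R\,S_2^{-1}T_1^{-1}.
\end{equation}
We claim that $R'=R$. By the first expression and \eqref{EqHecke}, we have $R'-(R'^*)^{-1}=h\Sigma=R-(R^*)^{-1}$, that is,
\begin{equation}\label{EqDiff}
R'-R=(R'^{-1}-R^{-1})^*.
\end{equation}
Order the basis $e_i\otimes e_j$ by increasing $i$ and, for fixed $i$, by decreasing $j$. Then $T_1$, $S_2$, $R$ and their inverses are upper triangular, and by the third expression so are $R'$ and $R'^{-1}$. Hence \eqref{EqDiff} shows that $R'-R$ is diagonal.

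Write $t_i=T_{ii}$. We can compute the diagonal entry of $R'$ at $e_i\otimes e_j$ from the third expression, and also from the second, whose factors are upper triangular for the lexicographic order. This gives
\[
q^{-\delta_{ij}}\,t_j^{-1}t_it_jt_i^{-1}=q^{-\delta_{ij}}\,t_jt_it_j^{-1}t_i^{-1}.
\]
So $t_i$ commutes with $t_j^2$, and hence with its positive square root $t_j$. The diagonal entry is therefore $q^{-\delta_{ij}}$, which proves the claim.

With $R'=R$, the identities \eqref{EqRprime} are the required relations for $U$ and for $T$. The elements $\Det(T)=t_1\cdots t_N$ and $\Det(S)=t_1^{-1}\cdots t_N^{-1}$ are invertible. So is $\Det(U)$, because $\Det(X)=\Det(U)\Det(T)$.
\end{proof}

\section{The continuous fields of quantum $U(N)$, $T_+(N)$ and $GL(N,\C)$}

\subsection{Statement of the main theorem}

The following is \cite[Theorem 4.3 and Corollary 4.4]{DCF18}.

\begin{Theorem}\label{TheoMain}
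Each of $\mcO_\mbq(U(N))$, $\mcO_\mbq(T_+(N))$ and $\mcO_\mbq^\R(GL(N,\C))$ is a Hopf $\msR$-algebra which is of type $I$, strongly C$^*$-faithful and continuous. Their $C_0$-hulls are continuous fields of Hopf C$^*$-algebras over $(0,\infty)$.
\end{Theorem}

In what follows $\msA$ is any of the three algebras, and $G$ is the corresponding group. We prove the four properties in turn, and verify \eqref{EqProper} along with the first. The last statement then follows from Proposition \ref{PropDens}.

\subsection{Proof of the Hopf $\msR$-algebra property}

Put $\delta=(\Det(X)^*\Det(X))^{-1}$ and
\[
c=\mbq+\mbq^{-1}+C+\delta.
\]
By Lemma \ref{LemTrace}, $c$ is central. A bound on $\pi(c)$ gives bounds on $\pi(\mbq^{\pm1})$ and $\pi(\Det(X)^{-1})$, and also on the $\pi(X_{ij})$, since $C=\sum_{i,j}w_jX_{ij}^*X_{ij}$. Moreover $0\leq\pi([n]^{-1})\leq1$. These elements generate $\msA$, so $c$ is a central control.

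The maps $\Delta$ and $\varepsilon$ respect the positivity conditions, since in $\msA^T$ we have $\Delta(X_{ii})=X_{ii}\otimes X_{ii}$ and $\varepsilon(X_{ii})=1$. The counit is proper because $\varepsilon(c)\geq\mbq+\mbq^{-1}$. Hence $\msA$ is a Hopf $\msR$-algebra.

Consider an irreducible representation of $\msA\otimes_k\msA$, and mark the two legs by one and two primes. Then $\Delta(X)=X'X''$, and the two formulas for $C$ give
\[
\Delta(C)=\tau(X''^*X'^*X'X'')\geq\|X'^{-1}\|^{-2}C'',\qquad\Delta(C)=\tau'(X'X''X''^*X'^*)\geq\|X''^{-1}\|^{-2}C'.
\]
Also $\Delta(\delta)=\delta'\delta''$. As $X^{-1}$ and $\delta^{-1}$ are uniformly bounded where $c\leq M$, we obtain \eqref{EqProper}.

\subsection{Proof of the type $I$ property}

At $q=1$ all irreducible representations are one-dimensional. The other values of $q$ are covered by the next proposition.

\begin{Prop}\label{PropIrr}
Let $q\neq1$ and $\pi\in P_q$. Then $C^*(\pi)$ contains a non-zero compact operator, and $\pi$ is contained in a product of elementary representations of $\msA_q$.
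\end{Prop}
\begin{proof}
For $\msA^U$ this is (K4).

Let $\msA=\msA^T$. We show that $\pi$ is finite dimensional. Conjugation by $\prod_iK_i^{N-i}$ is a bounded invertible operator on $B(\Hsp_\pi)$ which multiplies $E_j$ by $q$ and $F_j$ by $q^{-1}$. Hence all sufficiently long words in the $E_j$ act as zero, and likewise for the $F_j$. It follows that $\pi(U^-)$ is finite dimensional, and that the joint kernel $\Hsp_0$ of the $E_j$ is non-zero. Let $\Hsp_1\subseteq\Hsp_0$ be a non-zero closed $U^0$-invariant subspace. Then $U^-\Hsp_1$ is $\pi$-invariant, hence dense. The range of each $F_j$ is orthogonal to $\Hsp_0$, so $\Hsp_1=\Hsp_0$. As $U^0$ is a commutative $*$-algebra, this forces $\dim\Hsp_0=1$, and $\Hsp_\pi=U^-\Hsp_0$ is finite dimensional.

By (K2), $\pi$ is some $V_\lambda$. Taking the product with $\chi_t$, $t>0$, shifts $\lambda$ by an arbitrary real multiple of $(1,\ldots,1)$. So every $V_\lambda$ embeds into some $\chi_t*\rho^{*m}$, and by polar decomposition the embedding of $\pi$ can be taken isometric.

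Let $\msA=\msA^{GL}$. Proposition \ref{PropQR} gives commuting representations $\pi_U$ of $\msA_q^U$ and $\pi_T$ of $\msA_q^T$ which together generate $C^*(\pi)$. As $\pi$ is irreducible, $\pi_T$ generates a factor. By the previous case $C^*(\pi_T)$ is of type $I$, so $\pi_T=1\otimes\pi_2$ is a multiple of a finite dimensional irreducible representation. Then $\pi_U=\pi_1\otimes1$ with $\pi_1$ irreducible. Thus $\pi=\pi_1*\pi_2$ and $C^*(\pi)=C^*(\pi_1)\otimes B(\Hsp_{\pi_2})$, and both claims follow from the first two cases.
\end{proof}

\subsection{Proof of strong C$^*$-faithfulness}

The algebra $\msA_1$ is the coordinate ring of a connected complex algebraic group of pairs $(X,Y)$. The points $(g,(g^*)^{-1})$ with $g\in G$ form a totally real submanifold of maximal dimension. They are therefore Zariski dense, and separate $\msA_1$.

Let $q\neq1$. The representations of $\msA_q^T$ and $\msA_q^U$ are separating by (K2) and (K4). For $\msA^{GL}$, consider the coalgebra map
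\[
\mu:\msM\otimes_k\msM\to\msA^{GL},\qquad a\otimes b\mapsto a(Y)b(X).
\]
Since $X_1Y_2=R^{-1}Y_2X_1R$, each element of $\msA^{GL}$ has the form $\mu(w)(\Det(X)\Det(Y))^{-m}$. So the following lemma shows that the representations of $\msA_q^{GL}$ are separating.

\begin{Lem}\label{LemFaith}
Let $q\neq1$, and let $J$ be the space of $w\in\msM_q\otimes\msM_q$ for which $\mu(w)$ vanishes in all representations of $\msA_q^{GL}$. Then $J=0$.
\end{Lem}
\begin{proof}
Let $\msF$ be the space of linear functionals on $\msM_q\otimes\msM_q$ vanishing on $J$. It is the weak$^*$-closed span of the matrix coefficients of the maps $\pi\circ\mu$. As representations can be multiplied, $\msF$ is an algebra under convolution. By (K3) it suffices to show that $\msF$ contains all functionals from $\Uq\otimes\Uq$.

Let $D$ be the group of invertible complex diagonal matrices, and view $d\in D$ as the algebra homomorphism $X\mapsto d$. Since the representations of $\msA_q^U$ are separating, $\msF$ contains $a\otimes b\mapsto\phi(ab)$ for every functional $\phi$ on $\msA_q^U$. In particular it contains $\hat\Delta(\Uq)$, and $d\otimes d$ for $d\in D$.

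We saw that each $V_\lambda$ is a representation of $\msA_q^T$. If $\xi$ is its unit lowest weight vector, then $X_{ij}\xi=d_{ij}\xi$ with $d=\Diag(q^{-\lambda_N},\ldots,q^{-\lambda_1})$. As $Y^*=X^{-1}$, we find
\[
\langle\xi,a(Y)b(X)\xi\rangle=a(d^{-1})b(d).
\]
These matrices $d$ are Zariski dense in $D$, so $d^{-1}\otimes d\in\msF$ for all $d\in D$. Multiplying the two kinds of elements, we obtain $d\otimes d'\in\msF$ for all $d,d'\in D$. This includes $K_i^{\pm1}\otimes1$ and $1\otimes K_i^{\pm1}$.

Conjugation by $K_i\otimes1$ multiplies the first term of $\hat\Delta(E_i)=E_i\otimes1+\hat K_i\otimes E_i$ by $q\neq1$ and fixes the second. Hence both terms lie in $\msF$, and so do $E_i\otimes1$ and $1\otimes E_i$. The same argument applies to $F_i$.
\end{proof}

It remains to treat $\msA$ itself. An element of a free $k$-module is zero if its specializations at all $q\in\Theta\setminus\{1\}$ vanish. By (K1) this settles $\msA^T$. If $\mu(w)$ vanishes in all representations of $\msA^{GL}$, then all these specializations of $w$ vanish by Lemma \ref{LemFaith}, so $w=0$. For $\msA^U$ the same reasoning applies to $b(X)\Det(X)^{-m}$ with $b\in\msM$, since $\msM_q\to\msA_q^U$ is injective by (K3).

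\subsection{Proof of continuity}

Let $x\in A_0$. By Lemma \ref{LemHull}(4), we only have to show that $q\mapsto\|x\|_q$ is lower semicontinuous.

First let $q\neq1$ and $\pi\in P_q$. By Proposition \ref{PropIrr}, $\pi$ is contained in a product $\Pi_q$ of elementary representations. For $r$ near $q$, let $\Pi_r$ be the same product formed at $r$. By the explicit formulas, $r\mapsto\Pi_r(X)$ is norm continuous. Hence so is $r\mapsto\Pi_r(a)$ for $a\in\msA$, and, by uniform approximation, so is $r\mapsto\Pi_r(x)$. Using \eqref{EqFib}, we get
\[
\|\pi(x)\|\leq\|\Pi_q(x)\|=\lim_{r\to q}\|\Pi_r(x)\|\leq\liminf_{r\to q}\|x\|_r.
\]
This proves lower semicontinuity at $q$.

We turn to $q=1$. Fix a sequence $q_n\to1$, with either all $q_n<1$ or all $q_n>1$.

\begin{Def}
We call $g\in G$ a \emph{limit point} for $\msA$ if there are a bounded sequence of representations $\pi_n$ of $\msA_{q_n}$ and unit vectors $\xi_n\in\Hsp_{\pi_n}$ such that $\|\pi_n(X_{ij})\xi_n-g_{ij}\xi_n\|\to0$ for all $i,j$.
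\end{Def}

Given such data, let $L$ be the set of bounded sequences $b=(b_n)\in\prod_nB(\Hsp_{\pi_n})$ for which there is a scalar $\beta(b)$ with
\[
\|(b_n-\beta(b))\xi_n\|+\|(b_n-\beta(b))^*\xi_n\|\to0.
\]
Then $L$ is a unital C$^*$-algebra, and $\beta$ is a character on it.

\begin{Lem}\label{LemLimit}
For each $y$ in $\msA$ or in $A_0$, the sequence $(\pi_n(y))$ lies in $L$, and $\beta$ sends it to $y(g)$.
\end{Lem}
\begin{proof}
Put $b_n=\pi_n(X_{ij})-g_{ij}$. As $\msA_1$ is commutative, $[X_{ij},X_{ij}^*]\in(\mbq-1)\msA$. Boundedness of the $\pi_n$ then gives $\|[b_n,b_n^*]\|\to0$, so that
\[
\|b_n^*\xi_n\|^2=\|b_n\xi_n\|^2+\langle\xi_n,[b_n,b_n^*]\xi_n\rangle\to0.
\]
This proves the claim for $X_{ij}$. It is clear for elements of $k$, and it follows for $\Det(X)^{-1}$ because unital C$^*$-subalgebras are closed under inversion. So it holds on $\msA$, and by uniform approximation on $A_0$.
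\end{proof}

\begin{Prop}\label{PropLimit}
Every $g\in G$ is a limit point for $\msA$.
\end{Prop}
\begin{proof}
The limit points form a semigroup: if $(\pi_n,\xi_n)$ yields $g$ and $(\pi_n',\xi_n')$ yields $g'$, then $(\pi_n*\pi_n',\xi_n\otimes\xi_n')$ yields $gg'$. Put $p_n=\min(q_n,q_n^{-1})$.

Let $G=U(N)$. The characters yield all diagonal unitaries. Let $0<s<1$. Choose intervals $I_n\subseteq\N$ with $|I_n|\to\infty$ such that $\max_{m\in I_n}|p_n^m-s|\to0$; for instance, let $I_n$ start at $\lfloor\log s/\log p_n\rfloor$ and have length $\lceil(1-p_n)^{-1/2}\rceil$. Put $\xi_n=|I_n|^{-1/2}\sum_{m\in I_n}e_m$. With $\alpha$ and $\gamma$ formed at $q_n$, the vectors
\[
\gamma\xi_n-s\xi_n,\qquad\alpha\xi_n-\sqrt{1-s^2}\,\xi_n,\qquad\alpha^*\xi_n-\sqrt{1-s^2}\,\xi_n
\]
tend to zero in norm. So $\sigma_i$ yields the rotations of the $(i,i+1)$-plane through all acute angles in one direction, and by taking products we get all rotations of this plane. Every unitary matrix is a product of such rotations and of diagonal unitaries.

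Let $G=GL(N,\C)$. By the above all unitaries are limit points, and the characters yield all positive scalars. Let $s\geq1$ if $q_n<1$, and let $0<s\leq1$ if $q_n>1$. Choose $m_n\in\N$ with $q_n^{-m_n}\to s$, and put $\pi_n=\rho^{*m_n}$ and $\xi_n=e_N^{\otimes m_n}$. From the formula for the $R_{ij}$,
\[
\pi_n(X_{ij})\xi_n=\Diag(1,\ldots,1,q_n^{-m_n})_{ij}\,\xi_n.
\]
By \eqref{EqHecke}, $\Sigma R$ is selfadjoint with spectrum in $\{q_n^{-1},-q_n\}$. Hence $\|\pi_n(X)\|\leq p_n^{-m_n}\to\max(s,s^{-1})$, while $\pi_n(\Det(X))=q_n^{-m_n}\to s$. So the sequence $\pi_n$ is bounded, and $\Diag(1,\ldots,1,s)$ is a limit point. Conjugating by permutation matrices, multiplying and rescaling, we obtain all positive diagonal matrices. The singular value decomposition now gives all of $GL(N,\C)$.

Let $G=T_+(N)$. By the previous case, $g\in G$ is obtained from representations $\pi_n$ of $\msA_{q_n}^{GL}$ and vectors $\xi_n$. By Lemma \ref{LemLimit}, $(\pi_n(X))$ is an invertible element of $M_N(L)$. Factor it as $(U_n)(T_n)$ in $M_N(L)$, using Lemma \ref{LemGS}. The coordinate projections preserve the factorization, so by Proposition \ref{PropQR} each $T_n$ defines a representation of $\msA_{q_n}^T$. These representations form a bounded sequence, since $(T_n)$ lies in $M_N(L)$ and its diagonal entries are invertible in $L$. The character $\beta$ also preserves the factorization, and that of $g$ is $1\cdot g$. Hence $\beta$ sends $(T_n)$ to $g$, which shows that $g$ is a limit point for $\msA^T$.
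\end{proof}

By \eqref{EqFib}, Lemma \ref{LemLimit} and Proposition \ref{PropLimit}, we have for each $g\in G$ that
\[
\liminf_n\|x\|_{q_n}\geq\lim_n\|\pi_n(x)\xi_n\|=|x(g)|.
\]
Taking the supremum over $g$ gives $\liminf_n\|x\|_{q_n}\geq\|x\|_1$. This is lower semicontinuity at $1$ from either side, and the proof of Theorem \ref{TheoMain} is complete. \qed

\end{document}
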